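\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\rk}{rk}

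\begin{document}
\title{Subvarieties through general points: Fixed codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many general points of $\PP^n$ can lie on a subvariety of codimension $r$ and large degree $D$? Complete intersections contain about $D^{n/r}/n!$ of them. Whether this is best possible is a question raised by Perrin for space curves and by Lehmann in general; the standard upper bound is larger by a factor of $n!$. We prove that in every fixed codimension, complete intersections are optimal up to a factor which tends to $1$ as $n\to\infty$. We also prove an explicit bound, valid for all $n$, $r$ and $D$, which replaces the factor $n!$ by $n!/(n-r)!$. The proof rests on an extension lemma: if a projective curve has nearly as many deformations as a complete intersection, then its rational functions of small degree extend to the ambient space with nearly the expected degree.
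\end{abstract}

\maketitle

\section{Introduction and motivation}

The interpolation problem asks how many points in general position can be made to lie on a variety of a prescribed type. For hypersurfaces it is solved by linear algebra: a form of degree $D$ on $\PP^n$ has $\binom{D+n}{n}$ coefficients, and each general point imposes one new condition on them. In higher codimension the subvarieties of a given degree form many families, most of which have no known description, and even the asymptotic problem is difficult.

To formulate it, fix $1\le r<n$ and work over $\C$. Let $M_{n,r}(D)$ be the largest $m$ such that any $m$ general points of $\PP^n$ lie on a possibly reducible subvariety of pure codimension $r$ and degree at most $D$. (Since Chow varieties are projective, the word ``general'' can be dropped.) Following a suggestion of Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}, Lehmann \cite{Lehmann} studied the growth of such counts under the name \emph{mobility}. The mobility of the class of a linear subspace of codimension $r$ is
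\[
\mob(n,r):=\limsup_{D\to\infty}\frac{M_{n,r}(D)}{D^{n/r}/n!}.
\]
Thus $\mob(n,1)=1$. The normalization comes from the following example.

\begin{example}\label{exampleci}
Let $Z$ be the intersection of $r$ general hypersurfaces of degree $s$. The forms of degree $s$ vanishing on $Z$ make up a space of dimension $r$, so $m=\binom{s+n}{n}-r$ general points of $Z$ impose independent conditions on forms of degree $s$. Every nearby $m$-tuple of points of $\PP^n$ then determines a complete intersection of the same type. Hence $M_{n,r}(s^r)\ge\binom{s+n}{n}-r$, and $\mob(n,r)\ge1$.
\end{example}

The expectation that no space curves do asymptotically better, that is, that $\mob(3,2)=1$, goes back to Perrin \cite{Perrin}. Lehmann \cite{Lehmann} asked whether complete intersections compute the mobility in all dimensions and codimensions, which on projective space is the question whether $\mob(n,r)=1$.

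There is a standard upper bound. If $Z$ has degree $D$ and contains a grid of $e^n$ points cut out by $n$ forms of degree $e$, then intersecting $Z$ with $n-r$ general combinations of these forms gives $e^n\le De^{n-r}$. Therefore
\begin{equation}\label{bezout}
1\le\mob(n,r)\le n!.
\end{equation}
Lehmann and Xiao \cite{LX} proved the analogue of \eqref{bezout} for curve classes on arbitrary smooth projective varieties, and Lehmann \cite{Lehmann} improved the upper bound for curves in $\PP^3$. Exact answers are known for particular families, notably for Brill--Noether curves, by Larson and Vogt \cite{LV}. The parallel problem of minimizing the genus rather than the degree was recently taken up by Chen, Lazarsfeld and Moretti \cite{CLM}. We know of no earlier upper bound for $\mob(n,r)$, with $r\ge3$ fixed, which stays bounded as $n$ grows.

The purpose of this paper is to show that in each fixed codimension, the gap in \eqref{bezout} closes in the limit.

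\begin{theorem}\label{theoremmain}
For every $r\ge1$,
\[
\lim_{n\to\infty}\mob(n,r)=1.
\]
More precisely, there is a constant $C_r$ such that for all $n>r$,
\[
1\le\mob(n,r)\le1+C_r\Big(\frac{\log n}{n}\Big)^{1/(2(r+1)^2)}.
\]
\end{theorem}

No hypothesis is made on the singularities of the competing subvarieties, or on their equations. Our second theorem is less precise for large $n$, but it is explicit and holds in every degree.

\begin{theorem}\label{theoremexplicit}
For all $1\le r<n$ and $D\ge1$,
\[
M_{n,r}(D)\le D\binom{\lfloor D^{1/r}\rfloor+n-1}{n-r}.
\]
Consequently, $\mob(n,r)\le n!/(n-r)!$.
\end{theorem}

Some comments on these statements are in order:
\begin{itemize}
\item For curves, Theorem \ref{theoremexplicit} gives the same bound on the mobility as \eqref{bezout}. For subvarieties of dimension $k$ it gains a factor of $k!$.
\item As $m\to\infty$, the degree of the complete intersection through $m$ general points exceeds the least possible degree by a factor of at most $\mob(n,r)^{r/n}+o(1)$. For this factor \eqref{bezout} gives roughly $(n/e)^r$, whereas Theorem \ref{theoremexplicit} gives at most $n^{r^2/n}$. The latter tends to $1$ even when $r$ grows with $n$, provided that $r=o(\sqrt{n/\log n})$.
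\item For $r=3$, the two upper bounds for this factor compare as follows:
\end{itemize}

\begin{center}
\begin{tabular}{|c|ccc|}
\hline
$n$ & $10$ & $100$ & $1000$\\
\hline
from \eqref{bezout} & $93$ & $5.5\cdot10^4$ & $5.1\cdot10^7$\\
from Theorem \ref{theoremexplicit} & $7.2$ & $1.52$ & $1.07$\\
\hline
\end{tabular}
\end{center}
\smallskip

A subvariety $Z$ through many general points has many normal vector fields, and we prove both theorems by counting these fields on a general curve section $C\subset\PP^{r+1}$ of $Z$. A count of forms by their order of vanishing along $C$ limits the slopes of the normal bundle of $C$, and this is enough for Theorem \ref{theoremexplicit}. When $n$ is large, almost all of the count comes from twists of the normal bundle which have small slope. Theorem \ref{theoremmain} therefore requires a nearly sharp bound for the number of sections of such bundles.

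That bound comes from the extension lemma (Lemma \ref{lemmaextension}), which says that functions of small degree on $C$ come from $\PP^{r+1}$. Results of this kind are known for pencils of minimal degree on complete intersection curves \cite{Lazarsfeld,HLU}, but here nothing is known about the equations of $C$. Instead, we use an auxiliary polynomial to make a given function algebraic over $\PP^{r+1}$. The resulting cover depends on so few parameters that it can be held fixed while $C$ moves, and then the slope bound, applied on the cover, forces its degree to be one.

\begin{question}
Theorem \ref{theoremmain} answers Lehmann's question only in the limit. We do not prove that $\mob(n,r)=1$ for any individual pair with $r\ge2$. Does equality hold as soon as $n$ is large in terms of $r$?
\end{question}

{\bf Outline.} Section \ref{sectionfields} introduces the normal fields of a subvariety and examines them for complete intersections. Section \ref{sectionslicing} relates the normal fields of a subvariety to those of its curve section. In Section \ref{sectionextension} we prove the slope bound and the extension lemma, and deduce Theorems \ref{theoremexplicit} and \ref{theoremmain}.

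\begin{convention}
We always write $k=n-r$, and $s=D^{1/r}$ when a degree $D$ is given; $s$ need not be an integer. Each projective space comes with affine coordinates. The space of polynomials of degree at most $t$ in these coordinates is denoted by $S_t$, and is identified with the space of forms of degree $t$.
\end{convention}

\begin{convention}
Proofs of claims within a longer proof end with $\triangleleft$.
\end{convention}

\section{A discussion of normal fields, with examples}\label{sectionfields}

It is convenient to replace families of subvarieties by derivations of the field $\C$. Let $Z\subset\PP^n$ be an integral subvariety of codimension $r$, not contained in the hyperplane at infinity. Write $N_Z$ for its normal space at the generic point. This is an $r$-dimensional vector space over $\C(Z)$.

\begin{definition}
Let $m(Z)$ be the largest $m$ such that $Z$ contains $m$ points whose $nm$ affine coordinates are algebraically independent over $\Q$.

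Given a derivation $\delta$ of $\C$, extend it to a derivation $\tilde\delta$ of $\C(Z)$, and let $\nu(\delta)$ be the class of $(\tilde\delta x_1,\dots,\tilde\delta x_n)$ in $N_Z$. Two extensions differ by a tangent vector, so $\nu(\delta)$ is well defined. The image of the $\C$-linear map $\nu$ is denoted by $\TT_Z$. If $Q$ is a quotient of $N_Z$, the image of $\TT_Z$ in $Q$ is denoted by $\TT_Q$.
\end{definition}

Distributing a tuple of independent points among the components of a subvariety which contains it, we see that
\begin{equation}\label{components}
M_{n,r}(D)\le\max\Big\{\sum_i m(Z_i):\ Z_i\text{ integral},\ \sum_i\deg Z_i\le D\Big\}.
\end{equation}

For a polynomial $P$, let $P^\delta$ be obtained by applying $\delta$ to its coefficients. Then $\nu(\delta)$ is characterized by
\begin{equation}\label{characterization}
dP\big(\nu(\delta)\big)=-P^\delta|_Z\qquad\text{for all }P\text{ vanishing on }Z.
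\end{equation}
Suppose that $Z$ is defined over an algebraically closed field $\Bbbk\subset\C$ of finite transcendence degree. By \eqref{characterization}, $\nu(\delta)$ depends only on $\delta|_\Bbbk$. So $\TT_Z$ is finite-dimensional and has a basis defined over $\Bbbk$.

If $f:C\to X$ is a nonconstant map from a smooth projective curve to a smooth variety, we write $N_f$ for the vector bundle $(f^*T_X/T_C)/\text{torsion}$.

\begin{observation}\label{observationfields}
~
\begin{itemize}
\item[(i)] If $Q$ is a quotient of $N_Z$ of dimension $q$, then $\dim\TT_Q\ge q\,m(Z)$.
\item[(ii)] Let $f:C\to X$ be as above, with $X$ defined over a field on which $\delta$ vanishes. Then $\delta$ determines a regular section of $N_f$, compatibly with morphisms $X\to X'$ defined over that field which do not contract $C$. If $f$ is the normalization of a curve in projective space, this section is $\nu(\delta)$.
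\end{itemize}
\end{observation}

\begin{proof}
(i) Let $m=m(Z)$, and enlarge $\Bbbk$ so that $Q$ is defined over it. Let $(p_1,\dots,p_m)$ be a point of $Z^m$ which is generic over $\Bbbk$. Its coordinates are algebraically independent over $\Q$, since a relation among them would hold on all of $Z^m$. So for any $v_1,\dots,v_m\in\C^n$ there is a derivation with $\delta(p_i)=v_i$. Applying $\delta$ to the equations $P(p_i)=0$ and comparing with \eqref{characterization}, we find that the value of $\nu(\delta)$ at $p_i$ is the class of $v_i$. Thus $\TT_Q$ surjects onto the direct sum of the fibres of $Q$ at the $p_i$.

(ii) Since $C$ is smooth, $\delta$ extends to a derivation $\tilde\delta$ of the coordinate ring of each affine open subset. It also acts on $\OO_X$ through the constants. The difference $\tilde\delta\circ f^*-f^*\circ\delta$ is a regular local section of $f^*T_X$, whose class modulo $T_C$ does not depend on $\tilde\delta$. The remaining assertions are immediate from this formula.
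\end{proof}

\begin{example}
Let $Z$ be a complete intersection of forms of degrees $s_1\le\dots\le s_r$ with algebraically independent coefficients. Its normal bundle is $\bigoplus\OO_Z(s_i)$, and by \eqref{characterization} the space $\TT_Z$ is the image of $\bigoplus S_{s_i}$. When the degrees are very unequal, $\TT_Z$ is much larger than $m(Z)$, which is controlled by the quotient $\OO_Z(s_1)$. This is the reason for allowing quotients in Observation \ref{observationfields}(i).
\end{example}

The next definition isolates the feature of complete intersections that we will use.

\begin{definition}\label{definitionfree}
Let $f:C\to\PP^{r+1}$ be the normalization of an integral curve, and let $\TT_C\subset H^0(N_f)$ be the space of normal fields $\nu(\delta)$ of that curve. For an integer $t\ge0$, we call $C$ \emph{$t$-free} if every nonzero quotient bundle $R$ of $N_f$ has a nonzero section $g\in H^0(R(-t))$ such that $S_t\,g$ is contained in the image of $\TT_C$ in $H^0(R)$.
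\end{definition}

For instance, a curve as in the preceding example is $s_1$-free.

\begin{observation}\label{observationnoequation}
No nonzero form of degree less than $t$ vanishes on a $t$-free curve.
\end{observation}

\begin{proof}
Let $P$ be a nonzero form of least degree $e$ vanishing on $C$. Its partial derivatives do not all vanish on $C$, so $dP:N_f\to\OO_C(e)$ is nonzero. By \eqref{characterization} it maps $\TT_C$ into $S_e|_C$. Applying Definition \ref{definitionfree} to the image of $dP$ gives $\dim S_t|_C\le\dim S_e|_C$. The Hilbert function of an integral curve is strictly increasing, so $t\le e$.
\end{proof}

\section{Linear sections and two descent lemmas}\label{sectionslicing}

The \emph{slopes} $\mu_1\ge\dots\ge\mu_q$ of a vector bundle $E$ of rank $q$ on a smooth projective curve are those of its Harder--Narasimhan factors, each repeated according to its rank. We write $\mu_{\max}(E)=\mu_1$ and $\mu_{\min}(E)=\mu_q$, and similarly for torsion-free sheaves on projective space. The following standard results hold in characteristic zero; see \cite[\S1.3, \S1.6 and Chapter 3]{HL}.

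\begin{proposition}\label{propositionfacts}
~
\begin{itemize}
\item[(i)] The Harder--Narasimhan filtration commutes with extension of the ground field. If $\mu_{\min}(E)>\mu_{\max}(E')$, then every map $E\to E'$ is zero.
\item[(ii)] Tensor products and symmetric powers of semistable bundles on a curve are semistable.
\item[(iii)] \textup{(Grauert--M\"ulich--Spindler)} If a slope-semistable torsion-free sheaf on projective space restricts to a general line as $\bigoplus\OO(a_i)$, with $a_1\ge a_2\ge\cdots$, then $a_i-a_{i+1}\le1$ for all $i$.
\end{itemize}
\end{proposition}

\begin{notation}\label{notationsections}
Let $Z\subset\PP^n$ and $\Bbbk$ be as in Section \ref{sectionfields}, and let $D=\deg Z$. From now on, quotients of $N_Z$ are assumed to be nonzero and defined over $\Bbbk$.
\begin{itemize}
\item Let $\PP^n=\Pi_k\supset\dots\supset\Pi_1$ be linear spaces, where $\Pi_i\cong\PP^{r+i}$ is cut out in $\Pi_{i+1}$ by an equation $x_{r+i+1}=a_0+a_1x_1+\dots+a_{r+i}x_{r+i}$. The coefficients of all these equations are chosen algebraically independent over $\Bbbk$.
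\item By Bertini's theorem $Z_i=Z\cap\Pi_i$ is irreducible and generically transverse. We give it the reduced structure, so it is integral of dimension $i$ and degree $D$. Let $f:C\to\Pi_1$ be the normalization of $Z_1$, and put $N=N_f$.
\item For a finite-dimensional space $W$ of rational sections of a vector bundle on a subvariety, put $W[t]=\{g:S_t\,g\subset W\}$.
\item For a quotient $Q$ of $N_Z$, put
\[
G_i^Q(t)=(\TT_Q|_{Z_i})[t],
\]
and let $Q_C$ be the quotient bundle of $N$ determined by $Q$.
\end{itemize}
\end{notation}

Here the restriction of $N_Z$ to $Z_i$ is identified with the generic normal space of $Z_i$ in $\Pi_i$. A derivation $\Bbbk\to\C$ extends to one of $\C$ which kills the coefficients of the $\Pi_i$. So \eqref{characterization} shows that $\TT_Z|_{Z_1}\subset\TT_C$. In particular, since $S_t$ generates $\OO_C(t)$,
\begin{equation}\label{G1}
G_1^Q(t)\subset H^0\big(Q_C(-t)\big).
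\end{equation}
Note also that $G_i^Q(t)$ decreases as $t$ increases, and that $G_k^Q(0)=\TT_Q$.

The next lemma is proved by differentiating with respect to the hyperplane. This device is familiar from the theory of generic initial ideals \cite{Green} and from \cite{EKL}.

\begin{lemma}\label{lemmaslicing}
For $1\le i<k$ and $t\ge0$,
\[
\dim G_{i+1}^Q(t)\le\sum_{u\ge t}\dim G_i^Q(u).
\]
\end{lemma}

\begin{proof}
Put $V=G_{i+1}^Q(t)$. Since $(V|_{Z_i})[u]\subset G_i^Q(t+u)$, it suffices to show that
\[
\dim V\le\sum_{u\ge0}\dim (V|_{Z_i})[u].
\]
Write $\Pi_i=\{h=0\}$ in $\Pi_{i+1}$, where $h=x_{r+i+1}-\sum_{j=0}^{r+i}a_jx_j$ and $x_0=1$. Let $F$ be a field of definition of $Z_{i+1}$, $Q|_{Z_{i+1}}$ and $V$ over which the $a_j$ are independent. All the dimensions in question may be computed over $F(a)$. So we regard $V$ as an $F(a)$-subspace of $F(Z_{i+1})(a)^q$ with a basis in $F(Z_{i+1})^q$. It is then stable under each $\partial/\partial a_j$.

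Let $L_u$ be the space of restrictions $w|_{Z_i}$, where $h^uw\in V$ and $w$ is regular at the generic point of $Z_i$. Then $\dim V=\sum_u\dim L_u$ and $L_0=V|_{Z_i}$. The identity
\[
\frac{\partial}{\partial a_j}(h^uw)=h^{u-1}\Big(-ux_jw+h\frac{\partial w}{\partial a_j}\Big)
\]
shows that $x_jL_u\subset L_{u-1}$ for $u\ge1$ and $0\le j\le r+i$. Hence $L_u\subset L_0[u]$.
\end{proof}

\begin{corollary}\label{corollarycount}
Let $Q$ be a quotient of $N_Z$ of dimension $q$. For $1\le i<k$,
\begin{equation}\label{mainsum}
q\,m(Z)\le\sum_{t\ge0}\binom{t+k-i-1}{k-i-1}\dim G_i^Q(t).
\end{equation}
If $\mu_{\max}(Q_C)\le wD$ with $w\ge0$, then for $1\le i\le k$,
\begin{equation}\label{crude}
\dim G_i^Q(0)\le qD\binom{\lfloor w\rfloor+i}{i}.
\end{equation}
\end{corollary}

\begin{proof}
To get \eqref{mainsum}, iterate Lemma \ref{lemmaslicing} and use Observation \ref{observationfields}(i). The bundle $Q_C(-t)$ has no sections for $t>w$, and each twist by $\OO_C(1)$ adds at most $qD$ sections. So by \eqref{G1}, $\dim G_1^Q(t)\le qD\max(0,\lfloor w\rfloor-t+1)$. Iterating Lemma \ref{lemmaslicing} gives \eqref{crude}.
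\end{proof}

A quotient of $N$ need not come from a quotient of $N_Z$, since it may depend on $\Pi_1$. The rest of this section deals with that difficulty. The first of our two lemmas is a version of the Grauert--M\"ulich argument, cf.\ \cite[\S3.1]{HL}.

\begin{lemma}\label{lemmadescent1}
There is a quotient $Q$ of $N_Z$ such that
\[
\mu_{\max}(Q_C)\le\mu_{\min}(N)+(r-1)D.
\]
\end{lemma}

\begin{proof}
Let $N'$ be the largest nonzero proper term of the Harder--Narasimhan filtration of $N$ satisfying
\begin{equation}\label{gap}
\mu_{\min}(N')>\mu_{\max}(N/N')+D.
\end{equation}
If there is no such term, then $Q=N_Z$ has the required property. Otherwise consecutive slopes of $N/N'$ differ by at most $D$, so it suffices to show that $N'$ comes from a subspace of $N_Z$ defined over $\Bbbk$. For $k=1$ this follows from Proposition \ref{propositionfacts}(i), so let $k\ge2$.

Let $\rho:\tilde Z\to\PP^n$ be the normalization of $Z$. There is a smooth open subset $Z^\circ\subset\tilde Z$, with complement of codimension at least two, on which
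\[
\mathcal N=(\rho^*T_{\PP^n}/T_{Z^\circ})/\text{torsion}
\]
is locally free. By Bertini's theorem $\rho^{-1}(\Pi_1)$ is a smooth irreducible curve contained in $Z^\circ$, so it equals $C$.

We claim that $\mathcal N|_C=N$. At $z\in Z^\circ$ the kernel of $\rho^*T_{\PP^n}\to\mathcal N$ is a $k$-plane. Among linear spaces of codimension $k-1$ through $\rho(z)$, those which are not transverse to this $k$-plane have codimension two. The variety of pairs $(z,\Pi)$ with $\rho(z)\in\Pi$ has dimension one more than the Grassmannian. So $\Pi_1$ is transverse to the $k$-plane at every point of $C$. Thus $f^*T_{\Pi_1}\to\mathcal N|_C$ is surjective, which proves the claim.

Write the equations of $\Pi_1$ in homogeneous coordinates as
\[
Y_i=\sum_{j=0}^{r+1}a_{ij}X_j\qquad(1\le i\le k-1).
\]
The $a_{ij}$ are independent over $\Bbbk$, and $C$, $N$, $N'$ are defined over $\Bbbk(a)$. We work over this field. For $j\ge1$ the operator
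\[
\nabla_{ij}=X_0\frac{\partial}{\partial a_{ij}}-X_j\frac{\partial}{\partial a_{i0}}
\]
kills the equations of $\Pi_1$. Since $\mathcal N$ does not depend on $a$, it induces a map $N\to N(1)$ satisfying the Leibniz rule. The resulting map $N'\to(N/N')(1)$ is $\OO_C$-linear, so it vanishes by \eqref{gap}.

The function field of $C$ over $\Bbbk(a)$ is $\Bbbk(Z)(a_{ij}:j\ge1)$, and on it $\nabla_{ij}/X_0$ is the partial derivative with respect to $a_{ij}$. The generic fibre of $N'$ is stable under all these derivatives. So the entries of its reduced echelon basis, taken with respect to a basis of $N_Z$ defined over $\Bbbk$, are killed by them and lie in $\Bbbk(Z)$.
\end{proof}

\begin{lemma}\label{lemmadescent2}
Suppose that $k\ge r+2$, and that $G_{r+1}^Q(t)\ne0$ for every quotient $Q$ of $N_Z$. Then $C$ is $t$-free.
\end{lemma}

\begin{proof}
We first produce directions which do not depend on the linear section.

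\begin{claim}
Every quotient $Q$ of $N_Z$ has a nonzero subspace $Q'$, defined over $\Bbbk$, whose restriction to $Z_1$ lies in the $\C(C)$-span of $G_1^Q(t)$.
\end{claim}

\begin{subproof}
The space $G_i^Q(t)$ depends on $\Pi_i$ but not on the other members of the flag. For a general point $z\in Z_i$, let $\Phi_i(z,\Pi_i)$ be the subspace of the fibre $Q_z$ spanned by the values of $G_i^Q(t)$. This is a rational map, defined over $\Bbbk$, on the variety of pairs $(z,\Pi_i)$ with $z\in Z\cap\Pi_i$. Restriction maps $G_{i+1}^Q(t)$ into $G_i^Q(t)$, so
\[
\Phi_1(z,\Pi_1)\supset\dots\supset\Phi_{r+1}(z,\Pi_{r+1})\ne0
\]
for a general $z\in Z$ and a general flag through $z$. These $r+1$ spaces have dimensions between $1$ and $r$. So $\Phi_i(z,\Pi_i)=\Phi_{i+1}(z,\Pi_{i+1})$ for some $i\le r$.

For fixed $z$, this common value is a rational function of the flag which depends only on $\Pi_i$, and also only on $\Pi_{i+1}$. As a function on $\mathrm{GL}(T_z\PP^n)$ it is therefore invariant under two distinct maximal parabolic subgroups. These generate the group, so the function is constant. Its value, as $z$ varies, is the required $Q'$.
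\end{subproof}

Applying the claim repeatedly gives a filtration $0=N_0\subset N_1\subset\dots\subset N_l=N_Z$ with $N_{j+1}/N_j=(N_Z/N_j)'$. Let $R$ be a nonzero quotient bundle of $N$, and let $j$ be maximal such that $N_j|_{Z_1}$ maps to zero in $R$. Put $Q=N_Z/N_j$. Then $R$ is a quotient of $Q_C$ in which $Q'$ has nonzero image. So some element of $G_1^Q(t)$ has a nonzero image $g\in H^0(R(-t))$. By construction $S_t\,g$ lies in the image of $\TT_Z|_{Z_1}\subset\TT_C$.
\end{proof}

\section{The extension lemma and its consequences}\label{sectionextension}

A curve with a very positive normal bundle must have large degree, because few sections of a line bundle can be distinguished on its infinitesimal neighbourhoods. This principle goes back to Hartshorne \cite{Hartshorne}, and underlies the algebraicity criteria of Bost \cite{Bost} and of Bogomolov and McQuillan \cite{BM}. We need it with the exact constant.

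\begin{lemma}[Slope bound]\label{lemmaslope}
Let $X$ be a smooth projective variety of dimension $r+1$, let $f:C\to X$ be the normalization of an integral curve, and suppose that the slopes $\mu_1,\dots,\mu_r$ of $N_f$ are positive. Then every nef real divisor class $A$ on $X$ satisfies
\[
A^{r+1}\,\mu_1\cdots\mu_r\le(A\cdot C)^{r+1}.
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $A$ is an ample line bundle. Filter $H^0(X,eA)$ by the order of vanishing at the generic point of $f(C)$. A section of order at least $j$ has multiplicity at least $j$ at every point of $f(C)$. Its Taylor term of order $j$ is thus a regular section of $\operatorname{Sym}^j(f^*\Omega_X)\otimes f^*(eA)$. This section lies in the subbundle $\operatorname{Sym}^j(N_f^*)\otimes f^*(eA)$, since it does so generically, and it vanishes only if the order exceeds $j$.

By Proposition \ref{propositionfacts}(ii), $\operatorname{Sym}^j(N_f^*)$ has a filtration with semistable quotients whose slopes, counted according to rank, are the numbers $-\sum\alpha_i\mu_i$ with $\alpha\in\Z_{\ge0}^r$ and $\sum\alpha_i=j$. A semistable bundle $E$ of slope $\mu$ satisfies $h^0(E)\le\rk(E)\max(0,\mu+1)$: if $\mu<0$ it has no sections, and otherwise it has none vanishing at $\lfloor\mu\rfloor+1$ points. Therefore, as $e\to\infty$,
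\[
h^0(X,eA)\le\sum_{\alpha\in\Z_{\ge0}^r}\max\Big(0,\ eA\cdot C+1-\sum_i\alpha_i\mu_i\Big)\sim\frac{(eA\cdot C)^{r+1}}{(r+1)!\,\mu_1\cdots\mu_r}.
\]
The left side is asymptotic to $e^{r+1}A^{r+1}/(r+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremexplicit}]
The claimed bound is $D$ times a nondecreasing function of $D$. By \eqref{components} it is therefore enough to prove it for $m(Z)$, where $Z$ is integral of degree $D$. Lemma \ref{lemmaslope}, applied to the hyperplane class on $\Pi_1$, gives
\begin{equation}\label{minslope}
\mu_{\min}(N)\le sD.
\end{equation}
So the quotient $Q$ of Lemma \ref{lemmadescent1} has $\mu_{\max}(Q_C)\le(s+r-1)D$. Now combine \eqref{crude} for $i=k$ with Observation \ref{observationfields}(i).
\end{proof}

By the \emph{degree} of a rational function on projective space we mean the degree of its polar divisor. A function of degree $d$ typically restricts to a function of degree $dD$ on a curve of degree $D$. Our main lemma is an approximate converse.

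\begin{lemma}[Extension lemma]\label{lemmaextension}
For each $r$ there is a constant $0<c_r<1/(4r+8)$ with the following property. Let $0<\epsilon\le1$, put $\eta=c_r\epsilon^{2(r+1)^2}$, and let $D$ be sufficiently large in terms of $r$ and $\epsilon$. Let $f:C\to\PP^{r+1}$ be a $t$-free curve of degree $D$, where $t\ge(1-\eta)s$. Then every $\phi\in\C(C)$ with $\deg\phi\le\eta sD$ is the restriction of a rational function $\Phi$ on $\PP^{r+1}$ with
\[
\deg\Phi\le(1+\epsilon)\frac{\deg\phi}{D}.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a sufficiently small multiple of $\epsilon$, and then let $\theta$ be a sufficiently small multiple of $\epsilon^2$, the factors depending only on $r$, so that
\begin{equation}\label{constants}
2(1-\theta)^r>1,\qquad\big(1+(r+1)\gamma\big)(1-\theta)^r>\Big(1+\frac{\gamma}{1+\epsilon}\Big)^{r+1}.
\end{equation}
This is possible because the two sides of the second inequality differ by
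\[
(r+1)\frac{\gamma\epsilon}{1+\epsilon}+O_r(\gamma^2+\theta).
\]
Put
\[
\lambda=\frac{(\theta/3)^{r+1}}{6(r+1)!},\qquad J=\big\lceil3(r+1)!\,\lambda^{-r}\big\rceil.
\]
Since $\lambda/J$ is comparable to $\epsilon^{2(r+1)^2}$, we may choose $c_r$ so that $\eta\le\lambda/J$. In particular $\eta\le\theta/3$. We may assume that $\phi$ is nonconstant. Recall that $sD=s^{r+1}$.

Consider the polynomials $P(x,z)$ of degree at most $\lambda s$ in $x=(x_1,\dots,x_{r+1})$ and at most $J$ in $z$. For large $D$, the dimension of this space lies between $3\lambda s^{r+1}$ and $5\lambda s^{r+1}$. The functions $P(x,\phi)$ on $C$ have poles bounded by a fixed divisor of degree at most
\[
\lambda sD+J\deg\phi\le2\lambda s^{r+1},
\]
so they span a space of dimension at most $2\lambda s^{r+1}+1$. Hence $P(x,\phi)=0$ for some $P\ne0$. Choose such a $P$ whose degree $j$ in $z$ is least. Passing to a factor, we may take $P$ irreducible. Observation \ref{observationnoequation} shows that $j\ge1$, and minimality shows that $(\partial P/\partial z)(x,\phi)\ne0$.

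Let $X$ be a resolution of the closure of $\{P=0\}$ in $\PP^{r+1}\times\PP^1$, which is an isomorphism over the smooth locus. We take it to be defined over the algebraic closure $F$ of the field generated by the coefficients of $P$. The map $(f,\phi)$ lifts to $\tilde f:C\to X$. The projection $X\to\PP^{r+1}$ has degree $j$ and is \'etale at the generic point of $\tilde f(C)$. So the induced map $N_{\tilde f}\to N_f$ is an isomorphism outside a finite set $\Sigma\subset C$.

\begin{claim}\label{claimcover}
$\mu_{\min}(N_{\tilde f})\ge(1-\theta)sD$.
\end{claim}

\begin{subproof}
A derivation vanishes on $F$ as soon as it kills the coefficients of $P$. By Observation \ref{observationfields}(ii), there is therefore a subspace $\TT'\subset\TT_C$ of codimension at most $5\lambda s^{r+1}$ whose elements come from sections of $N_{\tilde f}$.

Let $\tilde R$ be the last Harder--Narasimhan quotient of $N_{\tilde f}$, and let $R$ be the quotient bundle of $N_f$ with the same generic fibre. The map $\tilde R\to R$ is an isomorphism outside $\Sigma$. Let $g\in H^0(R(-t))$ be given by Definition \ref{definitionfree}. Choose a linear form $h$ which does not vanish identically on $C$ and has no zero on $\Sigma$, and put $y=\lceil\theta s/3\rceil$. For large $D$ we have $t-y\ge(1-\theta)s$. In particular $y<t$, so by Observation \ref{observationnoequation},
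\[
\dim\big(h^{t-y}S_y\,g\big)=\dim S_y\ge\frac{(\theta s/3)^{r+1}}{(r+1)!}=6\lambda s^{r+1}.
\]
This space lies in the image of $\TT_C$, so it contains a nonzero element of the image of $\TT'$. We obtain a nonzero section of $\tilde R$ which vanishes on $t-y$ times the divisor of $h$. Since $\tilde R$ is semistable, its slope is at least $(t-y)D$.
\end{subproof}

By Claim \ref{claimcover} and Lemma \ref{lemmaslope}, every nef class $A$ on $X$ satisfies
\begin{equation}\label{oncover}
A^{r+1}(1-\theta)^r\le\Big(\frac{A\cdot C}{D}\Big)^{r+1}.
\end{equation}
Let $H$ and $B$ be the pullbacks to $X$ of a hyperplane of $\PP^{r+1}$ and of a point of $\PP^1$. Taking $A=H$ gives $j(1-\theta)^r\le1$, so $j=1$ by \eqref{constants}. The equation $P=0$ thus defines a rational function $z=\Phi(x)$ whose restriction to $C$ is $\phi$.

Let $d=\deg\Phi\ge1$. Then $H^{r+1}=1$, $H^rB=d$, $B^2=0$ and $B\cdot C=\deg\phi$. Taking $A=H+(\gamma/d)B$ in \eqref{oncover} gives
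\[
\big(1+(r+1)\gamma\big)(1-\theta)^r\le\Big(1+\gamma\,\frac{\deg\phi}{dD}\Big)^{r+1}.
\]
Comparing with \eqref{constants}, we conclude that $\deg\phi>dD/(1+\epsilon)$.
\end{proof}

It follows that bundles of small slope on $C$ have hardly more sections than bundles of the corresponding slope on $\PP^{r+1}$.

\begin{corollary}\label{corollarysections}
Let $\epsilon$, $\eta$, $D$, $t$ and $C$ be as in Lemma \ref{lemmaextension}. Let $E$ be a vector bundle on $C$ of rank $q\le r$ with $\mu_{\max}(E)\le\xi D$, where $0\le\xi\le\eta s/r$. Then
\[
h^0(E)\le q\,\frac{\big((1+r\epsilon)\xi+2r\big)^{r+1}}{(r+1)!}.
\]
\end{corollary}

\begin{proof}
Replacing $E$ by the subsheaf generated by $V=H^0(E)$, we may assume that $E$ is nonzero and globally generated. Put $K=\C(C)$. Choose $g_1,\dots,g_q\in V$ which form a basis of the generic fibre, and use them to embed $V$ in $K^q$. Let
\[
L=\{\sigma/(g_1\wedge\dots\wedge g_q):\sigma\in H^0(\det E)\}\subset K.
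\]
The determinant of any $q$ vectors of $V$ lies in $L$. In particular $V\subset L^q$.

Every element of $L$ has degree at most $\deg E\le\eta sD$. By Lemma \ref{lemmaextension} it extends to a rational function of degree at most
\[
d:=(1+\epsilon)\frac{\deg E}{D}.
\]
Note that $(r+2)d\le2(r+2)\eta s<s/2<t$. By Observation \ref{observationnoequation}, a nonzero rational function of degree less than $t$ is regular and nonzero at the generic point of $f(C)$. Hence the extension of degree at most $d$ is unique, and depends linearly on the element of $L$. Let $\tilde L$ be the space of these extensions, and let $\tilde V\subset\tilde L^q$ be the resulting lift of $V$.

The polar divisor $\Delta$ of a general element of $\tilde L$ bounds the poles of all its elements, and $\deg\Delta\le d$. The determinant of $q$ vectors of $\tilde V$ has degree at most $qd$ and restricts to an element of $L$. Since $(q+1)d<t$, it equals the extension of that element, so it lies in $\tilde L$.

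Let $\EE$ be the sheaf on $\PP^{r+1}$ generated by $\tilde V$ inside $\C(\PP^{r+1})^q$. It is torsion-free of rank $q$, and we have just shown that $c_1(\EE)\le\deg\Delta\le d$. The vectors of $\tilde V$ are regular at the generic point of $f(C)$ and include the standard basis. So $\EE$ is free there, with fibre $K^q$.

\begin{claim}
$\mu_{\max}(\EE)\le(1+r\epsilon)\xi$.
\end{claim}

\begin{subproof}
The slope of $\EE$ itself is at most $d/q\le(1+\epsilon)\xi$. Let $\EE'\subset\EE$ be a saturated subsheaf of rank $q'$, where $0<q'<q$. We may assume that $c_1(\EE')\ge0$. Put $p=q-q'$ and $e=c_1(\EE/\EE')\le d$. Taking determinants in $\EE/\EE'$ gives a map
\[
\omega:\textstyle\bigwedge^p\EE\to\OO(e).
\]
Choose $v_1,\dots,v_p\in\tilde V$ such that $\omega_0=\omega(v_1,\dots,v_p)$ is nonzero. It is a form of degree $e<t$, so it does not vanish identically on $C$. The formula
\[
\psi(v)=\big(\omega(v_1,\dots,v_{i-1},v,v_{i+1},\dots,v_p)/\omega_0\big)_{i=1}^p
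\]
therefore defines a $K$-linear map $K^q\to K^p$, which sends $v_1,\dots,v_p$ to the standard basis. By Cramer's rule, the determinant of any $p$ vectors of $\psi(V)$ is the restriction of a form of degree $e$ divided by $\omega_0$. So the bundle $\psi(E)$, which is generated by $\psi(V)$, has degree at most $eD$.

The kernel of $E\to\psi(E)$ has rank $q'$, whence $\deg E-eD\le q'\xi D$. Thus
\[
c_1(\EE')\le d-e\le\epsilon\,\frac{\deg E}{D}+q'\xi\le(1+r\epsilon)q'\xi.\qedhere
\]
\end{subproof}

Apply Proposition \ref{propositionfacts}(iii) to the Harder--Narasimhan factors of $\EE$. It shows that on a general line every summand of $\EE$ has degree at most $a=\lfloor(1+r\epsilon)\xi\rfloor+r-1$. For a torsion-free sheaf $\mathcal F$ and a general hyperplane $H$, the restriction $\mathcal F|_H$ is torsion-free and $h^0(\mathcal F)\le\sum_{u\ge0}h^0(\mathcal F|_H(-u))$. Using this $r$ times gives
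\[
\dim V=\dim\tilde V\le h^0(\EE)\le q\binom{a+r+1}{r+1}\le q\,\frac{(a+r+1)^{r+1}}{(r+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
The lower bound is Example \ref{exampleci}. Since each $\mob(n,r)$ is finite, we may assume that $n$ is large in terms of $r$. Put
\[
\zeta=(4r+4)\frac{\log n}{n},
\]
and define $\epsilon\in(0,1]$ by requiring that $\eta=c_r\epsilon^{2(r+1)^2}$ be equal to $2r\zeta$. We will show that
\begin{equation}\label{goal}
\mob(n,r)\le\Lambda:=(1+r\epsilon)^{r+1}+\frac{r2^{r+1}}{n},
\end{equation}
which implies the theorem.

From now on $n$ is fixed, and $o(1)$ refers to $D\to\infty$, uniformly in $Z$. It suffices to prove that every integral $Z$ of degree $D$ satisfies
\begin{equation}\label{goalintegral}
m(Z)\le\big(\Lambda+o(1)\big)\frac{s^n}{n!}.
\end{equation}
Indeed, for $\Lambda'>\Lambda$ this and Theorem \ref{theoremexplicit} give $m(Z)\le\Lambda'D^{n/r}/n!+O(1)$ in all degrees. Then \eqref{components} gives $M_{n,r}(D)\le\Lambda'D^{n/r}/n!+O(D)$, and \eqref{goal} follows because $n>r$. In proving \eqref{goalintegral} we may assume that $D$ is large and that
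\begin{equation}\label{assumption}
m(Z)\ge s^n/n!.
\end{equation}
We use Notation \ref{notationsections}. Let $Q_0$ be the quotient provided by Lemma \ref{lemmadescent1}, and let $q$ be its dimension.

\begin{claim}\label{claimbalanced}
$\mu_{\max}(N)\le2sD$.
\end{claim}

\begin{subproof}
By \eqref{assumption}, Observation \ref{observationfields}(i), and \eqref{crude} for $Q_0$ and $i=k$,
\[
\frac{s^n}{n!}\le D\,\frac{\big(\max(0,\mu_{\min}(N)/D)+n\big)^k}{k!}.
\]
So $\mu_{\min}(N)\ge(\sigma-o(1))sD$, where $\sigma=(k!/n!)^{1/k}\ge n^{-r/k}$. By Lemma \ref{lemmaslope}, the product of the slopes of $N$ is at most $(sD)^r$. Hence $\mu_{\max}(N)\le(\sigma^{1-r}+o(1))sD$, and $\sigma^{1-r}<2$ because $n$ is large.
\end{subproof}

Put $t_0=\lceil(1-\zeta)s\rceil$. We next show that the terms of \eqref{mainsum} with $t<t_0$ are negligible.

\begin{claim}\label{claimtail}
For every quotient $Q$ of $N_Z$ and every $1\le i\le r+1$,
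\[
\sum_{t<t_0}\binom{t+k-i-1}{k-i-1}\dim G_i^Q(t)\le\Big(\frac{r2^{r+1}}{n}+o(1)\Big)\frac{s^n}{n!}.
\]
\end{claim}

\begin{subproof}
The space $G_i^Q(t)$ is contained in $\TT_Q|_{Z_i}$, which is a quotient of $\TT_Z|_{Z_i}=G_i^{N_Z}(0)$. By Claim \ref{claimbalanced} and \eqref{crude}, its dimension is at most $rD(2s+i)^i$. So the sum is at most
\[
rD(2s+i)^i\binom{t_0-1+k-i}{k-i}=\big(1+o(1)\big)\,r2^i(1-\zeta)^{k-i}\frac{s^n}{(k-i)!}.
\]
Now $n!/(k-i)!\le n^{2r+1}$. Also $k-i\ge n/2$, so $(1-\zeta)^{k-i}\le n^{-2r-2}$.
\end{subproof}

Suppose that $G_{r+1}^Q(t_0)=0$ for some $Q$. Then $G_{r+1}^Q(t)=0$ for all $t\ge t_0$. Since $n>r2^{r+1}$, Claim \ref{claimtail} and \eqref{mainsum} with $i=r+1$ contradict \eqref{assumption}. So Lemma \ref{lemmadescent2} applies, and $C$ is $t_0$-free. As $t_0\ge(1-\eta)s$, Corollary \ref{corollarysections} is available on $C$.

By Lemma \ref{lemmadescent1} and \eqref{minslope},
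\[
\mu_{\max}\big((Q_0)_C(-t)\big)\le(s+r-1-t)D.
\]
For $t>s+r-1$ this bundle has no sections. For $t_0\le t\le s+r-1$, the number $\xi=s+r-1-t$ satisfies $0\le\xi\le2\zeta s=\eta s/r$. Thus \eqref{G1} and Corollary \ref{corollarysections} give
\begin{align*}
\sum_{t\ge t_0}\binom{t+k-2}{k-2}&\dim G_1^{Q_0}(t)\\
&\le q\sum_{0\le t\le s+r-1}\binom{t+k-2}{k-2}\frac{\big((1+r\epsilon)(s+r-1-t)+2r\big)^{r+1}}{(r+1)!}\\
&=\big(1+o(1)\big)\,q(1+r\epsilon)^{r+1}\int_0^s\frac{t^{k-2}}{(k-2)!}\,\frac{(s-t)^{r+1}}{(r+1)!}\,dt\\
&=\big(1+o(1)\big)\,q(1+r\epsilon)^{r+1}\frac{s^n}{n!}.
\end{align*}
Adding the bound of Claim \ref{claimtail} for $i=1$ and substituting in \eqref{mainsum}, we obtain \eqref{goalintegral}.
\end{proof}

\end{document}
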